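\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\oS}{\overline{S}}
\newcommand{\wh}{\widehat}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\par}

\begin{document}

\title[Loss of energy in the limit scattering transform]{Loss of energy in the limit scattering transform: a counterexample to Mallat's convergence conjecture}
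\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The wavelet scattering transform becomes exactly translation invariant in the limit of an infinitely large window, where it turns into a function on a space of infinite paths equipped with the Dirac scattering measure. Mallat conjectured in 2012 that this limit is attained in the strong sense, so that it obeys a Plancherel identity, as the Fourier modulus does. We disprove the conjecture. We construct a smooth analytic wavelet on the line which satisfies all of Mallat's hypotheses and has polynomial decay of any prescribed order. For an open dense set of signals in $L^2$, no subsequence of the associated normalized windowed transforms converges, and the limit transform has strictly smaller norm than the signal. Energy escapes to a compact set of paths of Dirac measure zero. Wavelets with this defect exist arbitrarily close to every band-limited analytic wavelet with a smooth nonnegative profile.
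\end{abstract}

\maketitle

\section{Introduction}

The scattering transform of Mallat \cite{mallat} is a convolutional network with prescribed wavelet filters and the modulus as nonlinearity. It is one of the few deep architectures whose stability and invariance properties can be proved, and it has become a standard model in the mathematical study of deep learning.

In its usual form the transform depends on a window of size $2^J$ and is only approximately invariant under translations. Exact invariance is reached in \cite[Section 3]{mallat} by letting $J\to+\infty$. The limit $\oS f$ is a function on a space of infinite paths, endowed with a measure $\mu$. It is meant to be a deformation-stable substitute for the Fourier modulus $|\wh f|$, with paths in place of frequencies. This analogy led Mallat to conjecture three properties.
\begin{enumerate}
\item \textit{Continuity.} If $f\in L^1$, then $\oS f$ is a continuous function of the path.
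\item \textit{Strong convergence.} If $f\in L^2$, then the normalized windowed transforms of $f$ converge to $\oS f$ in $L^2(\mu)$.
\item \textit{Plancherel identity.} If $f\in L^2$, then $\|\oS f\|_{L^2(\mu)}=\|f\|_{L^2}$.
\end{enumerate}
The first property was recently disproved by Getter and Trapasso \cite{GT}. In this paper we show that the other two fail as well.

\subsection{The scattering transform on infinite paths}

We work on the line with real signals. We write $g_\lambda(x)=\lambda g(\lambda x)$ and $\Lambda=2^\Z$. By an \textit{analytic wavelet} we mean a function $\psi\in L^1\cap L^2$ whose Fourier transform is real, vanishes on $(-\infty,0]$ and satisfies the Littlewood--Paley identity
\begin{equation}\label{eq LP}
\sum_{j\in\Z}\wh\psi(2^j\omega)^2=2,\qquad \omega>0.
\end{equation}
The associated low-pass filter $\phi$ is defined by $\wh\phi(\omega)=\big(\frac12\sum_{j\ge0}\wh\psi(2^j|\omega|)^2\big)^{1/2}$ for $\omega\ne0$. The hypotheses under which the conjecture is stated are the following.
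\begin{itemize}
\item[(H1)] $\phi$ and $\psi$ are twice differentiable, and they are $O(|x|^{-3})$ together with their first two derivatives.
\item[(H2)] $\wh\psi\ne0$ almost everywhere on $(0,\infty)$.
\item[(H3)] $\psi$ satisfies the admissibility condition of \cite[Theorem 2.6]{mallat}, recalled in Section \ref{sec wavelet}.
\end{itemize}

Set $U[\lambda]f=|f*\psi_\lambda|$. For a finite path $p=(\lambda_1,\dots,\lambda_n)\in\Lambda^n$ set $U[p]=U[\lambda_n]\cdots U[\lambda_1]$, with $U[\emptyset]f=f$. Let $\cP_J$ be the set of finite paths, including $\emptyset$, whose entries all exceed $2^{-J}$. The windowed transform consists of the functions
\[
S_J[p]f=U[p]f*\phi_{2^{-J}},\qquad p\in\cP_J.
\]
These operators also make sense on the Dirac mass $\delta$.

Let $\cC(p)\subset\Lambda^\N$ be the cylinder of infinite paths that begin with $p$. Let $\cC_J(p)\subset\cC(p)$ be the \textit{cell} of those whose next entry is at most $2^{-J}$. By \eqref{eq LP} we have $\sum_\lambda\|U[\lambda]g\|_{L^2}^2=\|g\|_{L^2}^2$ for real $g$. Hence there are Borel measures $\nu_f$ and $\mu$ on $\Lambda^\N$ with
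\[
\nu_f(\cC(p))=\|U[p]f\|_{L^2}^2,\qquad \mu(\cC(p))=\|U[p]\delta\|_{L^2}^2\qquad(p\ne\emptyset).
\]
The second one is the \textit{Dirac scattering measure}. Mallat's path space also contains the finite paths, which carry no mass and will be ignored. The normalized windowed transform and the limit transform are
\[
\oS_Jf=\sum_{p\in\cP_J}\frac{\|S_J[p]f\|_{L^2}}{\|S_J[p]\delta\|_{L^2}}\,\mathbf 1_{\cC_J(p)},\qquad \oS f=\liminf_{J\to+\infty}\oS_Jf .
\]

One has $\|\oS_Jf\|_{L^2(\mu)}=\|f\|_{L^2}$ for every $J$, and the question is whether this survives in the limit. It is shown in \cite[Section 3.2]{mallat} that (2) and (3) hold for $f$ if there are exceptional sets $\Omega_J\subset\cP_J$ such that, as $J\to+\infty$,
\begin{equation}\label{eq cond}
\sum_{p\in\Omega_J}\|S_J[p]f\|_{L^2}^2\to0,\qquad
\sup_{p\in\cP_J\setminus\Omega_J}\Big\|\frac{S_J[p]f}{\|S_J[p]f\|_{L^2}}-\frac{S_J[p]\delta}{\|S_J[p]\delta\|_{L^2}}\Big\|_{L^2}\to0 .
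\end{equation}
In words, along most paths $f$ should eventually look like a Dirac mass. The two clauses of \cite[Conjecture 3.8]{mallat} assert that \eqref{eq cond} and (1) hold for every integrable $f$. By density, \eqref{eq cond} would then give (2) and (3) on all of $L^2$.

Energy propagation at a \textit{fixed} scale $J$ is by now well understood. Exponential decay with depth was obtained for regular signals in \cite{wald,WGB}, while the decay can be arbitrarily slow on $L^2$ \cite{FG}. Getter \cite{getter} proved that the windowed transform preserves the norm without any admissibility condition. Less is known as $J\to+\infty$. Nonwindowed transforms of finite depth are studied in \cite{CHL}. Bruna \cite[Theorem 2.5.1]{bruna} proved a restricted form of (1) along paths of bounded length and slope, and the counterexamples to (1) in \cite{GT} use paths of length two. Such results concern a $\mu$-null set of paths, and the clause \eqref{eq cond} is expressly left aside in \cite[Remark 2.4]{GT}. To our knowledge no counterexample to \eqref{eq cond}, (2) or (3) was known.

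\subsection{Failure of strong convergence}

Our main result is the following.

\begin{theorem}\label{thm main}
Let $M\ge4$ be an even integer. There is an analytic wavelet $\psi$ satisfying {\rm(H1)--(H3)}, such that $\phi$ and $\psi$ are smooth and are $O(|x|^{-M})$ together with all their derivatives, and such that the following holds. For every $f$ in an open dense subset of $L^2(\R;\R)$ there is $c_f>0$ for which:
\begin{itemize}
\item[(a)] $\|\oS f\|_{L^2(\mu)}^2\le\|f\|_{L^2}^2-c_f$;
\item[(b)] no subsequence of $(\oS_Jf)_{J\ge0}$ converges in $L^2(\mu)$;
\item[(c)] for every $J\in\Z$,
\[
\sum_{p\in\cP_J}\ \inf_{c\ge0}\|S_J[p]f-c\,S_J[p]\delta\|_{L^2}^2\ge c_f .
\]
\end{itemize}
In particular, \eqref{eq cond} fails for $f$.
\end{theorem}

An open dense set contains smooth compactly supported functions, so the conjecture fails even for test functions. The underlying phenomenon is that $\nu_f$ is not absolutely continuous with respect to $\mu$. It can be produced by an arbitrarily small change of the wavelet.

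\begin{theorem}\label{thm singular}
Let $M\ge4$ be even, let $\psi^0$ be an analytic wavelet with $0\le\wh{\psi^0}\in C_c^\infty(0,\infty)$, and let $\varepsilon>0$. There are an analytic wavelet $\psi$ satisfying {\rm(H1)} and {\rm(H2)}, with
\[
\sup_{x\in\R}\,(1+x^M)|\psi(x)-\psi^0(x)|<\varepsilon,
\]
and a compact set $\cT\subset\Lambda^\N$, such that $\mu(\cT)=0$ and $\nu_f(\cT)>0$ for all $f$ in an open dense subset of $L^2(\R;\R)$. For these $f$, conclusions {\rm(a)--(c)} hold with $c_f=\nu_f(\cT)$.
\end{theorem}

Let us describe the mechanism. We add to $\psi^0$ a sequence of very weak \textit{triplets} of narrow spectral lines accumulating at zero. The $k$-th triplet sits at a common multiple of $1+\sqrt2$, $2+\sqrt2$ and $1+2\sqrt2$. The differences of these three numbers generate the group $\Z+\sqrt2\,\Z$, which contains the three numbers but none of their halves.

Suppose that a signal is so wide and smooth that, at some layer, only the $k$-th triplet responds to it appreciably. Taking the modulus creates the frequencies in this group. The same triplet therefore keeps responding as long as the frequencies of the path do not decrease. At the first decrease it stops responding, and the next triplet takes over and makes the signal much wider still.

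After one large upward jump, the Dirac mass is trapped in this regime forever, along every path that drifts towards low frequencies at a reasonable pace. At each layer it then keeps only a minute fraction of its energy. A signal that escapes the initial trap sends a positive amount of energy along the same paths. The main difficulty is that the errors must decay faster than the trapped signal, although the main band of $\psi$ does not damp them at any single layer. We show that they are removed by short blocks of consecutive layers.

Filters designed to reproduce a pattern under the modulus were used for a different purpose in \cite[Theorem 1.6]{getter}, to slow down the decay of energy for a bank that is not of wavelet type. Here a single wavelet has to work along a whole family of paths of positive $\nu_f$-measure.

Our theorems show that Mallat's hypotheses do not imply convergence, and that no condition which is open in the above norm and is met by some $\psi^0$ can imply it. They do not decide \eqref{eq cond} for a particular classical wavelet, such as the analytic Battle--Lemari\'e wavelet. The construction also relies on the polynomial tail of $\psi$, and it does not produce a Schwartz wavelet.

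\section{Preliminaries and review of the path measures}

\subsection{Notation}
We use $\wh g(\omega)=\int e^{-i\omega x}g(x)\,dx$ and call $\spec g=\operatorname{supp}\wh g$ the spectrum of $g$. The symbols $\lesssim$, $\approx$, $O(\cdot)$ and the constants $C$ may depend on $M$ and on the wavelet under consideration, but never on a path or on a position along it. Concatenation of paths is denoted by $+$. The even integer $M\ge4$ is fixed throughout.

\subsection{Weights and function spaces}
Set $\rho(x)=(1+x^M)^{-1}$ and $\|g\|_\rho=\sup|g|/\rho$. For $0<b\le a$ we have the elementary bounds
\begin{equation}\label{eq rho}
\rho_a*\rho_b\approx\rho_b,\qquad (b/a)\,\rho_a\le\rho_b\le(a/b)^{M-1}\rho_a .
\end{equation}
Thus $\|g*h\|_\rho\lesssim\|g\|_\rho\|h\|_\rho$ and $\|g_\lambda\|_\rho\le\max\{\lambda,\lambda^{-1}\}^M\|g\|_\rho$.

For an interval $I$, let $\cV(I)$ be the space of functions in $L^1(I)$ whose $M$-th distributional derivative is a finite measure, with the natural norm. If $I$ is compact, this is a Banach algebra which is stable under composition with smooth functions. Moreover $\|g\|_\rho\lesssim\|\wh g\|_{\cV(\R)}$.

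Let $\cX$ be the real Banach space of functions $F$ such that $\wh F\in\cV(\R)$ is real, vanishes on $(-\infty,0]$, and
\[
[F]:=\int_0^\infty(\omega+\omega^{-1})^M\big(|\wh F|\,d\omega+d|\wh F^{(M)}|\big)<\infty .
\]
For $F\in\cX$, $\omega>0$ and compact $I\subset(0,\infty)$,
\begin{equation}\label{eq X}
\|F\|_\rho\lesssim[F],\qquad |\wh F(\omega)|\lesssim[F]\min\{\omega,\omega^{-1}\}^M,\qquad \sum_{j\in\Z}\|\wh F(2^j\cdot)\|_{\cV(I)}\lesssim_I[F].
\end{equation}
The second bound follows from Taylor's formula at $0$ if $\omega\le1$, and from the embedding $\cV\subset L^\infty$ on unit intervals otherwise. The third follows by a change of variable.

We fix an \textit{envelope} $\chi=c\,\chi^0*\chi^0$, where $\chi^0(x)=(x^{-1}\sin(x/M))^M$ and $c$ is such that $\int\chi=1$. Then $\chi$ is even, $\chi\approx\rho$ and $|\chi'|\lesssim\rho$. Its Fourier transform is a multiple of the square of a B-spline. It is nonnegative, supported in $[-1,1]$, and belongs to $\cV(\R)$.

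The next lemma locates the frequencies created by a modulus.

\begin{lemma}\label{lem phase}
Let $G$ have compact spectrum $\Sigma$, and suppose that $A\rho_a\le|G|\le DA\rho_a$ for some $A,a,D>0$. For every $N\ge1$ there is a function $\tilde\sigma$ with
\[
|\tilde\sigma|\le1,\qquad \big|\tilde\sigma-G/|G|\big|\le D^2e^{-N/D^2},
\]
whose spectrum lies in the sum of $\Sigma$ and $N$ copies of $\Sigma-\Sigma$.
\end{lemma}
\begin{proof}
Since $1/\rho_a$ is a polynomial, $g=G/(DA\rho_a)$ has spectrum in $\Sigma$. Also $1/D\le|g|\le1$. It suffices to truncate at $j=N$ the expansion
\[
\frac{G}{|G|}=g\sum_{j\ge0}\binom{2j}{j}4^{-j}(1-|g|^2)^j ,
\]
whose coefficients lie in $[0,1]$.
\end{proof}

\begin{lemma}\label{lem point}
Let $0<b\le\xi\le a$. If $|u|\le\rho_a$, $|E|\le\rho_b$ and $|E'|\le\xi\rho_b$, then $|u*E-(\int u)E|\lesssim(\xi/a)\rho_b$.
\end{lemma}
\begin{proof}
We estimate $\int\rho_a(y)|E(x-y)-E(x)|\,dy$. If $2|y|\le|x|+1/b$, then $|E(x-y)-E(x)|\lesssim\xi|y|\rho_b(x)$, and this region contributes $O((\xi/a)\rho_b(x))$. On the complementary region we have $\rho_a(y)\lesssim(b/a)^{M-1}\rho_b(x)$, and the integral of $\rho_a$ over that region is $O((b/a)^{M-1})$. It therefore contributes $O((b/a)^{M-1}\rho_b(x))$.
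\end{proof}

\subsection{A review of the path measures}
The definition of $\phi$ gives, for real $g$,
\begin{equation}\label{eq low}
\sum_{\lambda\le2^{-J}}\|g*\psi_\lambda\|_{L^2}^2=\|g*\phi_{2^{-J}}\|_{L^2}^2 .
\end{equation}
Hence $|\oS_Jf|^2=\nu_f(\cC_J(p))/\mu(\cC_J(p))$ on $\cC_J(p)$. For fixed $J$, the cells with $p\in\cP_J$ are disjoint.

If $\cA\subset\Lambda^\N$ is closed and $\cA^p=\{q:p+q\in\cA\}$, then
\begin{equation}\label{eq lip}
\nu_f(\cA\cap\cC(p))=\nu_{U[p]f}(\cA^p),\qquad |\nu_f(\cA)^{1/2}-\nu_h(\cA)^{1/2}|\le\|f-h\|_{L^2}.
\end{equation}
For the inequality, note that $\sum_{p\in\Lambda^n}\|U[p]f-U[p]h\|_{L^2}^2\le\|f-h\|_{L^2}^2$, and that $\cA$ is a decreasing intersection of unions of cylinders of length $n$.

We also need to know that typical paths drift towards low frequencies. The following is a simple variant of the demodulation arguments in \cite{mallat,wald,WGB}.

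\begin{lemma}\label{lem drift}
Let $\psi\in\cX$ be an analytic wavelet. There is $\kappa\in(0,1)$ such that, for all real $f\in L^2$ and all $i,n\ge1$,
\[
\int(\lambda_{i+n}/\lambda_i)^2\,d\nu_f\lesssim\kappa^n\|f\|_{L^2}^2 .
\]
In particular, $\nu_f$-almost every path tends to $0$, and so belongs to a cell of each level $J$.
\end{lemma}
\begin{proof}
For $|r|\le2$ let $P_r(\omega)=\frac12\sum_j(2^j\omega)^r\wh\psi(2^j\omega)^2$. This function is continuous, positive and invariant under $\omega\mapsto2\omega$, so $P_r\approx1$. For every $\eta\in\R$ we have $|(U[\lambda]u)'|\le|(e^{-i\eta\lambda x}(u*\psi_\lambda))'|$. For real $u$, Plancherel's theorem then gives
\begin{gather*}
\sum_\lambda\lambda^{-2}\|(U[\lambda]u)'\|_{L^2}^2\lesssim\|u\|_{L^2}^2,\qquad \sum_\lambda\lambda^2\|U[\lambda]u\|_{L^2}^2\lesssim\|u'\|_{L^2}^2,\\
\sum_\lambda\|(U[\lambda]u)'\|_{L^2}^2\le\sup\big(1-2\eta P_{-1}+\eta^2P_{-2}\big)\,\|u'\|_{L^2}^2 .
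\end{gather*}
For small $\eta>0$ the supremum is a number $\kappa\in(0,1)$. We apply the first bound at layer $i$, the third at the next $n-1$ layers, and the second at layer $i+n$.
\end{proof}

\section{Construction of the wavelet}\label{sec wavelet}

For $\alpha\in\R$ set
\[
\Pi_\alpha(y)=e^{i(1+\sqrt2)y}\big(1+\alpha e^{iy}+\alpha e^{i\sqrt2y}\big).
\]
Its frequencies form the set $\mathcal L=\{1+\sqrt2,\,2+\sqrt2,\,1+2\sqrt2\}$. For $k\ge20$ we define the $k$-th triplet by
\[
\xi_k=(1+2^{-k})2^{-k^{13}},\qquad w_k=2^{-k^{13}-k^{12}},\qquad E_k(x)=w_k^{2M}\chi_{w_k}(x)\,\Pi_{2^{-k}}(\xi_kx).
\]
Then $\wh{E_k}\ge0$, $\spec E_k\subset\xi_k\mathcal L+[-w_k,w_k]$, and $[E_k]\lesssim\xi_k^{-M}w_k^{M+1}\le w_k$. Using \eqref{eq rho} for the last bound, we also have
\begin{equation}\label{eq sep}
w_k\le2^{-k^{12}}\xi_k,\qquad \xi_k\le2^{-k^{12}}w_{k-1},\qquad \sum_{j>k}|E_j|\lesssim2^{-k^{12}}w_k^{2M}\chi_{w_k}.
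\end{equation}
The factors $1+2^{-k}$ keep the dyadic dilates of the triplets apart.

\begin{lemma}\label{lem nonres}
Let $\lambda\ne\lambda'$ be in $\Lambda$ and let $20\le j,j'\le t$. If $\omega\in\lambda\spec E_j$ and $\omega'\in\lambda'\spec E_{j'}$, then $|\log(\omega/\omega')|\ge2^{-t-2}$.
\end{lemma}
\begin{proof}
Write $\omega=\lambda2^{-j^{13}}ly$ with $l\in\mathcal L$ and $y\in1+2^{-j}[0.9,1.1]$, and similarly for $\omega'$. If $l\ne l'$, then $l/l'$ is not within ten per cent of a power of $2$. If $l=l'$ and $j<j'$, then $2^{-j-2}\le\log(y/y')\le0.01$, and the case $j>j'$ is symmetric. If $l=l'$ and $j=j'$, the claim follows from $\lambda\ne\lambda'$.
\end{proof}

To meet (H2) we use the \textit{background} $B\in\cX$ given by $\wh B(\omega)=\exp(-\omega^2-\omega^{-2})$ for $\omega>0$. For large $K$, a smooth cutoff produces a function $B^K$ with
\begin{equation}\label{eq BK}
\spec B^K\subset[1/K,K],\qquad \|B-B^K\|_\rho\le e^{-K}.
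\end{equation}

We need a wavelet without zeros. Such wavelets, satisfying (H3) as well, were constructed by a perturbation argument in \cite[Theorem 1.8]{GT}. Here we require in addition a pointwise lower bound and a prescribed structure.

\begin{proposition}\label{pro wavelet}
Let $\psi^0$ be as in Theorem \ref{thm singular} and let $\varepsilon>0$. There is an analytic wavelet $\psi\in\cX$ with $[\psi-\psi^0]<\varepsilon$ of the form
\begin{equation}\label{eq form}
\psi=\psi^\flat+\beta B+\sum_{k\ge k_*}E_k ,
\end{equation}
where $0<\beta\le1$, $k_*\ge20$, and $\psi^\flat\in\cX$ has compact spectrum in $(0,\infty)$. It satisfies $\wh\psi>0$ on $(0,\infty)$ and $|\psi|\approx\rho$. Moreover, $\phi$ and $\psi$ are smooth and are $O(|x|^{-M})$ together with all their derivatives.
\end{proposition}

\begin{proof}
Let $I\subset(0,\infty)$ be a compact interval containing $\spec\psi^0$ in its interior.

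\step{Step 1. Restoring the Littlewood--Paley identity.}
Put $\langle F,G\rangle(\omega)=\sum_j\wh F(2^j\omega)\wh G(2^j\omega)$. By \eqref{eq X} this is a bounded bilinear map $\cX\times\cX\to\cV(I)$. For small $F\in\cX$ define
\[
m_F=-\tfrac12\langle F,\psi^0\rangle+\big(1+\tfrac14\langle F,\psi^0\rangle^2-\tfrac12\langle F,F\rangle\big)^{1/2},\qquad \wh{\cN(F)}=\wh F+m_F\wh{\psi^0}.
\]
Expanding the root in a power series in $\cV(I)$, we see that $\cN$ is a smooth map from a neighbourhood of $0$ in $\cX$ into $\cX$, with $\cN(0)=\psi^0$ and $m_F>0$. We have $m_F(2\omega)=m_F(\omega)$ and $2m_F^2+2m_F\langle F,\psi^0\rangle+\langle F,F\rangle=2$. Hence $\cN(F)$ satisfies \eqref{eq LP}.

\step{Step 2. Removing the zeros.}
Fix $\xi>1+\max I$ and let $F^0(x)=e^{i\xi x}\chi(x)$. Since $\langle F^0,\psi^0\rangle=0$, we have $\cN(\tau F^0)=\psi^0+\tau F^0+O(\tau^2)$ in $\cX$. Now $\psi^0$ is a Schwartz function with $\psi^0(0)>0$, and $|F^0|\approx\rho$. For a fixed small $\tau>0$ there are therefore $c>0$ and $0<r<R$ such that
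\begin{equation}\label{eq outside}
|\cN(\tau F^0)(x)|\ge c\rho(x)\qquad\text{if }|x|\le r\text{ or }|x|\ge R .
\end{equation}
Choose a real even $\varphi$ with $\wh\varphi\in C_c^\infty(-1,1)$ and $\varphi>0$ on $[-R,R]$. For $z\in\R^2$ let
\[
H^z(x)=(z_1+iz_2x)\varphi(x)e^{i(\xi+3)x}.
\]
Then $H^z\in\cX$, and its spectrum is disjoint from those of $F^0$ and $\psi^0$. So the differential of $z\mapsto\cN(\tau F^0+H^z)(x)$ at $z=0$ is $z\mapsto H^z(x)$. For $r\le|x|\le R$ this is an isomorphism $\R^2\to\mathbb C$.

Take $F=\tau F^0+\beta B+\sum_{k\ge k_*}E_k$, with $\beta$ small and $k_*$ large. By continuity, for all small $z$ the function $\cN(F+H^z)$ satisfies \eqref{eq outside} with $c/2$ in place of $c$, and the differential in $z$ is still invertible for $r\le|x|\le R$. The zero set of the $C^1$ map $(x,z)\mapsto\cN(F+H^z)(x)$ is thus a one-dimensional $C^1$ manifold. Its projection on the $z$-plane is a null set.

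We pick $z$ outside this projection, and so small that $|\wh{H^z}|<\beta\wh B$ on $(0,\infty)$. Then $\psi=\cN(F+H^z)$ has the form \eqref{eq form}, $|\psi|\approx\rho$, and $\wh\psi>0$ on $(0,\infty)$. It is as close to $\psi^0$ as we wish.

\step{Step 3. Regularity.}
We have $\wh\psi=\beta\wh B$ at high frequencies, so $\omega^n\wh\psi\in\cV(\R)$ for every $n$. This gives the claim for $\psi$. Next,
\[
\wh\phi(\omega)^2=1-\tfrac12\sum_{j\ge1}\wh\psi(2^{-j}|\omega|)^2 .
\]
Because $\psi\in\cX$, this series converges in $\cV([-R',R'])$ for every $R'$. As $\wh\phi>0$, it follows that $\wh\phi$ is locally in $\cV$. For large $\omega$,
\[
\wh\phi(\omega)=\frac{\beta}{\sqrt2}\,\wh B(\omega)\Big(1+\sum_{j\ge1}\frac{\wh B(2^j\omega)^2}{\wh B(\omega)^2}\Big)^{1/2}
\]
decays rapidly with all its derivatives. Hence $\omega^n\wh\phi\in\cV(\R)$ for every $n$.
\end{proof}

It remains to deal with (H3). In our setting this condition asks for a number $\eta$ and a probability density $\gamma$, with $|\wh\gamma(\omega)|\le\wh\phi(2\omega)$, such that
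\[
\Psi(\omega)=|\wh\gamma(\omega-\eta)|^2-\sum_{k\ge1}k\big(1-|\wh\gamma(2^{-k}(\omega-\eta))|^2\big)
\]
satisfies $\inf_{1\le\omega\le2}\sum_j\Psi(2^j\omega)\wh\psi(2^j\omega)^2>0$.

\begin{lemma}\label{lem adm}
There is $\psi^0$ as in Theorem \ref{thm singular} such that every analytic wavelet $\psi\in\cX$ with $[\psi-\psi^0]$ small enough satisfies {\rm(H3)}.
\end{lemma}
\begin{proof}
Let $\eta=3/2$ and $\wh\gamma(\omega)=e^{-\omega^2}\wh\chi(\omega/R)$. We take $R\ge2$ so large that the variance of $\gamma$, which is $2+O(R^{-2})$, is at most $27/13$. Then $|\wh\gamma(\omega)|^2\ge1-\frac{27}{13}\omega^2$. Since $\sum_k k4^{-k}=4/9$, we get $\Psi(\omega)\ge1-3(\omega-\eta)^2$. It is thus enough to ensure that
\begin{equation}\label{eq adm}
|\wh\gamma(\omega)|\le\wh\phi(2\omega),\qquad \sup_{1\le\omega\le2}V_\psi(\omega)<\tfrac13,
\end{equation}
where $V_\psi(\omega)=\frac12\sum_j(2^j\omega-\eta)^2\wh\psi(2^j\omega)^2$.

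Let $\vartheta$ be a smooth function which is $0$ on $[0,1]$, strictly increasing on $[1,R+1]$ and equal to $\pi/2$ afterwards. We choose it so that $\Theta=\cos^2\vartheta$ satisfies
\[
\Theta(\omega)>e^{-2\omega^2}\ \text{ on }(0,R],\qquad \Theta(\omega)\le1.1\,e^{-2\omega^2}\ \text{ on }[1.01,\infty).
\]
Set $\wh{\psi^0}(\omega)=\big(2\Theta(\omega/2)-2\Theta(\omega)\big)^{1/2}$ for $\omega>0$. This function is smooth. Indeed, the radicand is positive on $(1,2R+2)$, and the function equals $\sqrt2\sin\vartheta(\omega)$ on $(0,2]$ and $\sqrt2\cos\vartheta(\omega/2)$ on $[R+1,\infty)$. By telescoping, it satisfies \eqref{eq LP}, and its low-pass filter satisfies $\wh{\phi^0}(2\omega)^2=\Theta(|\omega|)$.

For $1\le\omega\le2$, summation by parts gives
\[
V_{\psi^0}(\omega)=(\omega-\tfrac32)^2+\sum_{j\ge0}3\cdot2^j\omega\,(2^j\omega-1)\,\Theta(2^j\omega).
\]
Put $y=\omega-1$. The term $j=0$ is at most $0.031$ if $y\le0.01$, and at most $3.3e^{-2}ye^{-3y}<0.055$ otherwise. The other terms add up to at most $\sum_{j\ge1}3.3\cdot4^je^{-2\cdot4^j}<0.005$. Hence $V_{\psi^0}\le0.31$.

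By \eqref{eq X}, $V_\psi\to V_{\psi^0}$ uniformly on $[1,2]$ as $[\psi-\psi^0]\to0$. For the same reason, $\wh\phi(2\omega)^2>e^{-2\omega^2}$ on $[1,R]$ when $[\psi-\psi^0]$ is small. For $0<\omega\le1$ we have $1-\wh\phi(2\omega)^2\lesssim[\psi-\psi^0]^2\omega^{2M}$, because $\wh{\psi^0}$ vanishes on $(0,1]$. Finally, $\wh\gamma$ vanishes for $|\omega|\ge R$. This proves \eqref{eq adm}.
\end{proof}

\section{Decay of the Dirac mass along tame paths}

From now on $\psi$ is a fixed wavelet given by Proposition \ref{pro wavelet}, and $\theta=\kappa^{1/4}$ with $\kappa$ as in Lemma \ref{lem drift}. Let $t_0>k_*$ be a large integer. It is convenient to label the entries of a path starting from $t_0-1$.

We call a path $(\lambda_t)_{t\ge t_0-1}$ \textit{tame} if
\[
\lambda_{t_0-1}=\lambda_*:=2^{t_0^{12}-t_0^{13}},\qquad \lambda_{t_0}=1,
\]
and
\begin{equation}\label{eq tame}
\lambda_t\ge2^{-t^2},\qquad \lambda_{t+n}\le t\,\theta^n\lambda_t\qquad(t\ge t_0,\ n\ge1).
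\end{equation}
Let $\cT$ be the set of tame paths. Since $2^{-t^2}\le\lambda_t\le t_0$, there are at most $(2t^2)^t$ choices for the entries up to time $t$. In particular $\cT$ is compact.

\begin{proposition}\label{pro decay}
If $t_0$ is large enough, then along every tame path the functions $u_t=U[(\lambda_{t_0-1},\dots,\lambda_t)]\delta$ satisfy $\|u_t\|_{L^2}\le2^{-t^6}$ for all $t\ge t_0$. Consequently $\mu(\cT)=0$.
\end{proposition}

\begin{proof}
The last claim follows from the first, since $\mu(\cT)\le(2t^2)^t2^{-2t^6}$ for every $t$. All the inequalities below are asserted for $t_0$ large, uniformly in the tame path.

We call $t>t_0$ a \textit{descent} if $\lambda_t<\lambda_{t-1}$. Let $k=k(t)$ be $t_0$ plus the number of descents up to time $t$. Let $s=s(t)$ be the last such descent, or $t_0$ if there is none. By \eqref{eq tame},
\begin{equation}\label{eq facts}
\lambda_s\le\dots\le\lambda_t\le s\lambda_s,\qquad t-s\le\log^2s,\qquad \sqrt t\le k\le s .
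\end{equation}
The bound $k\ge\sqrt t$ is trivial for $t\le t_0^2$, and otherwise follows from the bound on $t-s$. Thus the factor $2^{-k^{12}}$ in \eqref{eq sep} is at most $2^{-t^6}$.

Let $T_t$ be the convolution with the dilate by $\lambda_t$ of $\psi-\sum_{j\ge k}E_j$. We split
\[
u_t=|G_t+h_t|,\qquad G_t=u_{t-1}*\sum_{j\ge k}(E_j)_{\lambda_t},\qquad h_t=T_tu_{t-1}.
\]
The expected envelope of $G_t$ is $v_t=\chi_{\lambda_sw_k}*\dots*\chi_{\lambda_tw_k}$. By \eqref{eq rho} and \eqref{eq facts},
\begin{equation}\label{eq v}
\int v_t=1,\qquad \spec v_t\subset[-\lambda_sw_k,\lambda_sw_k],\qquad C^{-t}\rho_{\lambda_sw_k}\le v_t\le C^t\rho_{\lambda_sw_k}.
\end{equation}

Set $\varepsilon_t=2^{(t-s)s^4-s^6/2}$ and $A_{t_0-1}=\|\psi\|_{L^1}$. We prove by induction on $t\ge t_0$ that there are nonzero real numbers $A_t,\alpha_t$ such that
\begin{gather}
|G_t(x)-A_tv_t(x)\Pi_{\alpha_t}(\lambda_t\xi_kx)|\le\varepsilon_t|A_t|v_t(x),\label{eq I1}\\
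k\le\log_2\frac1{|\alpha_t|}\le\big(2(t-s)+1\big)k\frac{\lambda_t}{\lambda_s},\qquad 2^{-5Mt^{13}}\le\frac{|A_t|}{|A_{t-1}|}\le2w_k^{2M},\label{eq I2}\\
\|h_t\|_\rho\le2^{-t^{16}}.\label{eq I3}
\end{gather}
Note that $2^{-t^6}\le\varepsilon_t\le2^{-s^6/4}$. If these bounds hold up to time $t$, then $|A_t|\gtrsim2^{-5Mt^{14}}$. Together with \eqref{eq rho} and \eqref{eq v}, this gives
\begin{equation}\label{eq cons}
\begin{gathered}
2^{-t^{15}}\rho\le|G_t|\le2^{t^{15}}\rho,\qquad |h_t|\le\varepsilon_t|A_t|v_t,\\
\tfrac12|A_t|v_t\le|G_t|\le2|A_t|v_t,\qquad \tfrac12|A_t|v_t\le u_t\le2|A_t|v_t .
\end{gathered}
\end{equation}
Since $|A_t|\lesssim w_k^{2M}\le2^{-t^{13/2}}$ and $\|v_t\|_{L^2}\le1$, the proposition follows.

Assume then that \eqref{eq I1}--\eqref{eq I3} hold at all times from $t_0$ to $t-1$.

\step{Step 1. Proof of \eqref{eq I1} and \eqref{eq I2} when $s=t$.}
Here $t$ is a descent or $t=t_0$. We have
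\[
u_{t-1}\le C^t|A_{t-1}|\rho_a,\qquad \tfrac12|A_{t-1}|\le\int u_{t-1}\le2|A_{t-1}|,
\]
with $a=\lambda_{s(t-1)}w_{k-1}$ in the first case and $a=\lambda_*$ in the second. In both cases $\lambda_t\xi_k/a\le t2^{-t^6}$.

We apply Lemma \ref{lem point} to multiples of $u_{t-1}$ and $(E_k)_{\lambda_t}$, with $b=\lambda_tw_k$ and $\xi=\lambda_t\xi_k$. The triplets with $j>k$ are estimated by \eqref{eq sep} and \eqref{eq rho}. This yields
\[
\Big|G_t-\Big(\int u_{t-1}\Big)(E_k)_{\lambda_t}\Big|\le C^t2^{-t^6}|A_{t-1}|\,w_k^{2M}\chi_{\lambda_tw_k}.
\]
So \eqref{eq I1} and \eqref{eq I2} hold with $A_t=w_k^{2M}\int u_{t-1}$ and $\alpha_t=2^{-k}$.

\step{Step 2. Proof of \eqref{eq I1} and \eqref{eq I2} when $s<t$.}
Now $k$ and $s$ are the same as at time $t-1$, and $n=\lambda_t/\lambda_{t-1}$ is an integer with $1\le n\le s$. Put $\alpha=\alpha_{t-1}$ and $N=2^{t^2}$, and expand
\[
|\Pi_\alpha(y)|=\sum_{m\in\Z^2}q(m)e^{i(m_1+m_2\sqrt2)y}.
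\]
The coefficients are real and symmetric in $m_1,m_2$. We will check below that
\begin{equation}\label{eq q}
\sum_{|m|_\infty>N}|q(m)|\le2^{-N},\qquad \Big(\frac{|\alpha|}8\Big)^{m_1+m_2}\le|q(m)|\le(4|\alpha|)^{m_1+m_2}\quad(1\le m_1,m_2\le2t).
\end{equation}
By \eqref{eq I1} and \eqref{eq cons} at time $t-1$,
\[
u_{t-1}(x)=|A_{t-1}|v_{t-1}(x)\Big(\sum_{|m|_\infty\le N}q(m)e^{i(m_1+m_2\sqrt2)\lambda_{t-1}\xi_kx}+O(\varepsilon_{t-1})\Big).
\]
We shall use the Liouville inequality
\begin{equation}\label{eq liou}
|m_1+m_2\sqrt2|\ge\frac1{3|m|_\infty},\qquad m\in\Z^2\setminus\{0\}.
\end{equation}

The three lines of $(E_k)_{\lambda_t}$ are centred at the frequencies with indices $m=(n,n)$, $(2n,n)$ and $(n,2n)$. By \eqref{eq liou}, each centre is at distance at least $\lambda_{t-1}\xi_k/(6N)$ from every other frequency in the sum. By \eqref{eq sep}, this exceeds $2\lambda_tw_k$. In view of \eqref{eq v}, each line therefore annihilates all terms of the sum except its own. On that term it acts by replacing $v_{t-1}$ with $v_{t-1}*\chi_{\lambda_tw_k}=v_t$, and by multiplying by its amplitude.

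The error term and the triplets with $j>k$ are estimated pointwise, using \eqref{eq sep}. We obtain
\[
G_t(x)=A_tv_t(x)\Pi_{\alpha_t}(\lambda_t\xi_kx)+O\big(\varepsilon_{t-1}|A_{t-1}|w_k^{2M}v_t(x)\big),
\]
where
\[
A_t=|A_{t-1}|\,w_k^{2M}q(n,n),\qquad \alpha_t=2^{-k}\,\frac{q(2n,n)}{q(n,n)} .
\]
By \eqref{eq q},
\[
(2^{-2k}|\alpha|)^n\le2^{-k}(2^{-13}|\alpha|)^n\le|\alpha_t|\le2^{-k}(2^{12}|\alpha|)^n\le2^{-k},
\]
which gives the first part of \eqref{eq I2}. Also, by \eqref{eq facts} and \eqref{eq I2} at time $t-1$,
\[
0\le\log_2\frac1{|q(n,n)|}\le2n\Big(3+\log_2\frac1{|\alpha|}\Big)\lesssim s^3 .
\]
This gives the second part of \eqref{eq I2}. It also gives \eqref{eq I1}, because $\varepsilon_t=2^{s^4}\varepsilon_{t-1}$.

\step{Step 3. A recursion for the error.}
For $t_0\le i<t$ let $\sigma_i=G_i/|G_i|$, and define the real-linear operator $L_ih=T_{i+1}\operatorname{Re}(\overline{\sigma_i}h)$. We claim that
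\begin{equation}\label{eq rec}
\|h_{i+1}-L_ih_i\|_\rho\le2^{-3i^{16}/2}.
\end{equation}
In this step $k$ stands for $k(i)$.

Let $T_{i+1}^K$ be defined like $T_{i+1}$, with $B^K$ in place of $B$. For large $K$, the spectrum of its kernel lies in
\begin{equation}\label{eq specT}
\lambda_{i+1}\Big([1/K,K]\cup\bigcup_{k_*\le j<k(i+1)}\spec E_j\Big).
\end{equation}
With respect to $\|\cdot\|_\rho$, both operators have norm $O(2^{M(i+1)^2})$. By \eqref{eq BK}, their difference has norm $O(2^{M(i+1)^2}e^{-K})$.

The spectrum of $G_i$ lies in $\lambda_i\big(\xi_k(\mathcal L\cup\{0\})+[-w_k,w_k]\big)$. By \eqref{eq v} and \eqref{eq cons}, Lemma \ref{lem phase} applies to $G_i$ with $D=C^i$ and $N=2^{i^2}$. It yields a function $\tilde\sigma_i$ with $|\sigma_i-\tilde\sigma_i|\le\exp(-2^i)$. The spectra of $\tilde\sigma_i$ and of $G_i\overline{\tilde\sigma_i}$ lie in
\begin{equation}\label{eq specs}
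\lambda_i\big(\xi_k\Gamma+[-3Nw_k,3Nw_k]\big)\subset[-8N\lambda_i\xi_k,\,8N\lambda_i\xi_k],
\end{equation}
where $\Gamma=\{m_1+m_2\sqrt2:m\in\Z^2,\ |m|_\infty\le3N\}$.

Take $K=i^{18}$. We check that the sets \eqref{eq specT} and \eqref{eq specs} are disjoint. The interval $[1/K,K]$ and the triplets with $j<k$ contribute only frequencies above
\[
\lambda_{i+1}\xi_{k-1}\ge i^{-1}2^{-(i+1)^2}2^{i^6}\lambda_i\xi_k>8N\lambda_i\xi_k .
\]
The triplet $E_k$ occurs in \eqref{eq specT} only if $i+1$ is a descent. In that case $\lambda_{i+1}=\lambda_i/n$, with $n$ even and $n\le i2^{(i+1)^2}$. Each $l\in\mathcal L$ has an odd coordinate, so $l\notin n\Gamma$. By \eqref{eq liou}, the distance from $l/n$ to $\Gamma$ is at least
\[
\frac1{3n(3nN+2)}\ge2^{-i^3}>\frac{4Nw_k}{\xi_k}.
\]
So the two sets are disjoint in this case too.

Hence $T^K_{i+1}(G_i\overline{\tilde\sigma_i})=0$. As $|G_i|=G_i\overline{\sigma_i}$ and $\|G_i\|_\rho\le2^{i^{15}}$, we get $\big\|T_{i+1}|G_i|\big\|_\rho\le2^{-i^{17}}$. Finally, by \eqref{eq I3} and \eqref{eq cons},
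\[
0\le u_i-|G_i|-\operatorname{Re}(\overline{\sigma_i}h_i)\le\frac{|h_i|^2}{2|G_i|}\le2^{i^{15}-2i^{16}}\rho .
\]
Applying $T_{i+1}$ gives \eqref{eq rec}.

\step{Step 4. Proof of \eqref{eq I3}.}
Suppose first that $t=t_0$. Let $K=t_0^{18}$ and $N=2^{t_0^2}$. The function $\psi-\beta(B-B^K)$ has spectrum in $[0,K]$, and its modulus is comparable with $\rho$. By Lemma \ref{lem phase}, $|\psi|$ is within $O(e^{-K})$, in the norm $\|\cdot\|_\rho$, of a function with spectrum in $[-(N+1)K,(N+1)K]$. Since $(N+1)K\lambda_*<\xi_{t_0-1}$, the dilate of this function by $\lambda_*$ is annihilated by $T_{t_0}^K$. As $u_{t_0-1}=|\psi_{\lambda_*}|$, we conclude that
\begin{equation}\label{eq h0}
\|h_{t_0}\|_\rho\lesssim\lambda_*^{-M}2^{Mt_0^2}e^{-K},\qquad\text{hence}\qquad \|h_{t_0}\|_\rho\le2^{-t_0^{17}}.
\end{equation}

Now let $t>t_0$, $\ell=\lceil\log^2t\rceil$ and $r=\max\{t_0,t-2\ell-1\}$. Any product of consecutive operators among $L_r,\dots,L_{t-1}$ has norm at most $2^{t^3}$. Iterating \eqref{eq rec}, we find
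\[
\|h_t\|_\rho\le\|L_{t-1}\cdots L_rh_r\|_\rho+\tfrac12\,2^{-t^{16}}.
\]
If $r=t_0$, then \eqref{eq I3} follows from \eqref{eq h0}. If $r=t-2\ell-1$, it suffices to show that the operator $L_{t-1}\cdots L_r$ has norm at most $2^{-t^{17}}$.

To this end take $K=t^{18}$, and replace every $T_{i+1}$ by $T_{i+1}^K$ and every $\sigma_i$ by $\tilde\sigma_i$. This changes the product by less than $2^{-t^{17}}$ in norm. We claim that the new product is zero.

If it were not, we could trace a point in the spectrum of a nonzero output back through the factors. This would give frequencies $\omega_{r+1},\dots,\omega_t>0$ such that $\omega_{i+1}$ belongs to the set \eqref{eq specT} and, by \eqref{eq specs},
\[
|\omega_{i+1}-\omega_i|\le8\cdot2^{i^2}\lambda_i\xi_{k(i)}\qquad(r<i<t).
\]
Put $k'=k(r+1)$. Then $\omega_{r+1}\ge\lambda_{r+1}\xi_{k'-1}$, whereas $\lambda_i\xi_{k(i)}\le t\lambda_{r+1}\xi_{k'}$ for $r<i<t$. By \eqref{eq sep} and \eqref{eq facts}, it follows that
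\begin{equation}\label{eq close}
|\log(\omega_i/\omega_{i'})|\le2^{-t^5}\qquad(r<i,i'\le t).
\end{equation}

Consider the three times $i=t-2\ell$, $t-\ell$ and $t$. By \eqref{eq tame}, any two of the corresponding $\lambda_i$ differ by a factor of at least $\theta^{-\ell}/t\ge K^3$. In view of \eqref{eq close}, the inclusion $\omega_i\in\lambda_i[1/K,K]$ can hold for at most one of these times. At the other two, $\omega_i$ lies in $\lambda_i\spec E_j$ for some $j\le t$. Lemma \ref{lem nonres} then contradicts \eqref{eq close}.

This proves \eqref{eq I3} and closes the induction. It only remains to verify \eqref{eq q}.
\end{proof}

\begin{proof}[Proof of \eqref{eq q}]
For $m\in\N_0^2$ write $|m|=m_1+m_2$ and $c(m)=\binom{1/2}{|m|}\binom{|m|}{m_1}$. Then
\[
(1+\alpha z_1+\alpha z_2)^{1/2}=\sum_m c(m)\alpha^{|m|}z^m,\qquad \sum_{|m|=j}|c(m)|\le2^j .
\]
We multiply this series by its conjugate, for $|z_1|=|z_2|=1$. The terms of total degree $j$ in $\alpha$ have coefficients of total modulus at most $(j+1)(2|\alpha|)^j$. This gives the first bound in \eqref{eq q}. For $m\in\N_0^2$ we also obtain
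\[
q(m)=\alpha^{|m|}\sum_{m'\in\N_0^2}c(m+m')c(m')\alpha^{2|m'|}.
\]

Put $d=|m|$ and $j=|m'|$. The sequence $\big|\binom{1/2}{d}\big|$ is decreasing, and
\[
\binom{d+j}{m_1+m_1'}\le\binom{d}{m_1}\binom{d+j}{j}\binom{j}{m'_1}\le\binom d{m_1}(2d+2)^j .
\]
Therefore
\[
\Big|\frac{q(m)}{c(m)\alpha^{d}}-1\Big|\le\sum_{j\ge1}\big(4(d+1)\alpha^2\big)^j\le\frac12 ,
\]
since $d\le4t$ and $|\alpha|\le2^{-\sqrt t}$. Finally, $\big|\binom{1/2}{d}\big|=\binom{2d}d4^{-d}/(2d-1)\ge1/(4d^2)\ge4^{-d}$. Thus $4^{-d}\le|c(m)|\le2^d$, and the second bound in \eqref{eq q} follows.
\end{proof}

\section{Loss of energy for generic signals}

We now show that the tame paths, which are invisible to $\mu$, do carry energy for most signals.

\begin{proposition}\label{pro mass}
If $t_0$ is large enough, then $\cO=\{f\in L^2(\R;\R):\nu_f(\cT)>0\}$ is open and dense.
\end{proposition}

\begin{proof}
Openness follows from \eqref{eq lip}.

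\step{Step 1. The set $\cO$ is not empty.}
Fix $\zeta\ne0$ with $\wh\zeta\in C_c^\infty(1,2)$, and put $g=|\zeta|$. This function does not depend on $t_0$. Since $\wh\psi=\beta\wh B>0$ at high frequencies, there is a real Schwartz function $f$ with $\wh f(\omega)=\wh\zeta(\omega)/\wh\psi(\omega/\lambda_*)$ for $\omega>0$. Then $U[\lambda_*]f=g$.

By \eqref{eq lip}, $\nu_f(\cT)$ is the $\nu_g$-measure of the set of paths $(\lambda_t)_{t\ge t_0}$ that satisfy $\lambda_{t_0}=1$ and \eqref{eq tame}. The condition $\lambda_{t_0}=1$ defines a set of measure $\|g*\psi\|_{L^2}^2>0$, independent of $t_0$.

By Lemma \ref{lem drift} and Markov's inequality, the paths that violate the second condition in \eqref{eq tame} have measure
\[
\lesssim\sum_{t\ge t_0}\sum_{n\ge1}\frac{\kappa^{n/2}}{t^2}\,\|g\|_{L^2}^2\lesssim\frac{\|g\|_{L^2}^2}{t_0}.
\]
Among the remaining paths with $\lambda_{t_0}=1$, consider those that first violate $\lambda_t\ge2^{-t^2}$ at time $t$. There are at most $(2t^2)^t$ possibilities for the preceding entries $p$. For each of them
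\[
\sum_{\lambda<2^{-t^2}}\|U[p]g*\psi_\lambda\|_{L^2}^2\le\|U[p]g\|_{L^1}^2\sum_{\lambda<2^{-t^2}}\lambda\|\psi\|_{L^2}^2\le C^t2^{-t^2}\|g\|_{L^1}^2 .
\]
The series $\sum_t(2Ct^2)^t2^{-t^2}$ converges. So both exceptional measures tend to $0$ as $t_0\to\infty$, and $\nu_f(\cT)>0$ for large $t_0$.

\step{Step 2. The set $\cO$ is dense.}
We use the additivity of the scattering propagator on separated signals. For separation in frequency this idea appears in \cite[Lemma 2.3]{NT} and \cite{FG}, while here the separation is in space.

Let $h\notin\cO$, and let $f\in\cO$ have arbitrarily small norm, which is possible by homogeneity. Put $f^y=f(\cdot-y)$. For $g_1,g_2\in L^2$ we have $\|\min\{|g_1|,|g_2^y|\}\|_{L^2}\to0$ as $y\to\infty$. By induction on the length of $p$, it follows that
\[
\|U[p](h+f^y)-U[p]h-U[p]f^y\|_{L^2}\to0\qquad(y\to\infty).
\]
Let $\cT_n$ be the finite set of initial segments of length $n$ of tame paths. Since $\nu_h(\cT)=0$, we can fix $n$ with $\sum_{p\in\cT_n}\|U[p]h\|_{L^2}^2\le\nu_f(\cT)/4$. We apply \eqref{eq lip} to each $\cT^p$, $p\in\cT_n$, and use $\nu_{f^y}=\nu_f$. Minkowski's inequality then gives
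\[
\nu_{h+f^y}(\cT)^{1/2}\ge\nu_f(\cT)^{1/2}-\tfrac12\nu_f(\cT)^{1/2}-o(1).
\]
Thus $h+f^y\in\cO$ for large $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm singular}]
Take $\psi$ from Proposition \ref{pro wavelet}. By \eqref{eq X} it can be chosen with $\|\psi-\psi^0\|_\rho<\varepsilon$. Take $t_0$ so large that Propositions \ref{pro decay} and \ref{pro mass} both apply. It remains to prove (a)--(c) for $f\in\cO$, with $c_f=\nu_f(\cT)$.

The sets $\cB_n=\bigcup_{p\in\cT_n}\cC(p)$ decrease to $\cT$, and $\mu(\cB_n)\to0$. Fix $n$. For large $J$ we have $\cT_n\subset\cP_J$, so each cell of level $J$ is contained either in $\cB_n$ or in its complement. By Lemma \ref{lem drift}, the cells cover $\nu_f$-almost every path. Hence, for large $J$,
\[
\int_{\cB_n}|\oS_Jf|^2\,d\mu=\nu_f(\cB_n)\ge c_f,\qquad \int_{\Lambda^\N\setminus\cB_n}|\oS_Jf|^2\,d\mu\le\|f\|_{L^2}^2-c_f .
\]
The second bound and Fatou's lemma give (a), after letting $n\to\infty$. By the first bound, the $L^2(\mu)$ limit $F$ of a subsequence would satisfy $\int_{\cB_n}|F|^2\,d\mu\ge c_f$ for every $n$. This is impossible, and (b) follows.

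For (c), let $p\in\cP_J$, $c\ge0$ and $\lambda\le2^{-J}$. Since $\mu(\cT)=0$, the measure associated with the signal $c\,U[p+\lambda]\delta$ vanishes on $\cT^{p+\lambda}$. By \eqref{eq lip},
\begin{align*}
\nu_f(\cT\cap\cC(p+\lambda))&\le\|U[p+\lambda]f-c\,U[p+\lambda]\delta\|_{L^2}^2\\
&\le\|(U[p]f-c\,U[p]\delta)*\psi_\lambda\|_{L^2}^2 .
\end{align*}
Summing over $\lambda\le2^{-J}$ and using \eqref{eq low}, we get
\[
\nu_f(\cT\cap\cC_J(p))\le\|S_J[p]f-c\,S_J[p]\delta\|_{L^2}^2 .
\]
Tame paths tend to $0$, so the cells of level $J$ cover $\cT$. Taking the infimum over $c$ and summing over $p$ proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We run the preceding proof with $\psi^0$ from Lemma \ref{lem adm}, choosing $[\psi-\psi^0]$ so small that (H3) holds. The smoothness and decay of $\phi$ and $\psi$, and condition (H2), are part of Proposition \ref{pro wavelet}. This gives (a)--(c).

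Suppose finally that \eqref{eq cond} held for some $f\in\cO$. In (c) choose $c=0$ for $p\in\Omega_J$, and $c=\|S_J[p]f\|_{L^2}/\|S_J[p]\delta\|_{L^2}$ otherwise. Since $\sum_{p\in\cP_J}\|S_J[p]f\|_{L^2}^2\le\|f\|_{L^2}^2$, the sum in (c) would tend to $0$ as $J\to+\infty$. This contradicts $c_f>0$.
\end{proof}

\end{document}
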